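# Three-dimensional phase-stable network of atomtronic qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four linearly polarized laser beams can produce a 3D optical lattice with one closed ring well in every unit cell. The ring radius is set by one beam intensity, and changes of the laser phases only translate the pattern. We classify all phase-stable lattices with ring wells among light shifts made of plane waves: each has exactly four beams, and its potential is, up to a constant, the squared modulus of a sum of four waves. We prove that there is a limit in which the rings become both isolated and perfectly round. Each ring then holds a qubit made of two exactly degenerate states of opposite circulation. With one messenger atom in a second such lattice, the laser phases alone implement any quantum circuit, with a controlled error.

## I. Introduction

In atomtronics, the role of a superconducting loop is played by a ring of light in which atoms circulate [1]. States of different circulation can encode a qubit [2]. Their coupling between rings has been studied for single atoms [3] and for interacting gases [4]. A processor also needs a way of making many identical rings at once.

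Safaei *et al.* [5] proposed a 2D lattice of Mexican hat wells formed by three standing waves. They showed numerically that each cell holds a two-level system when a synthetic flux is applied. That lattice has a phase which deforms the rings and must be stabilized. Its rings have a fixed size and are not confined along their axis. The flux requires additional beams, and two-qubit gates were only outlined. Other ring arrays are 1D stacks made with shaped beams [6], or 2D arrays that rely on radio-frequency dressing [7] or spin-dependent potentials [8].

In this paper we construct a 3D lattice of rings with four beams and no phase locking, and we prove that no other type of phase-stable plane-wave lattice has ring wells. We then derive its low-lying spectrum and a universal set of gates from the continuum Schrödinger equation.

Two known facts lie behind the construction. Grynberg and co-workers observed that the phases of a four-beam lattice in 3D can only translate it [9]. O'Holleran, Padgett and Dennis showed that the dark lines of four *scalar* waves close into loops when the amplitudes satisfy an inequality [10]. What we add is an exact realization with transverse light fields, the converse classification, and the quantum theory of the resulting network.

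Section II gives the laser configuration and the classification. Section III treats the limit of independent round cells, and Sec. IV the qubit and its control. Section V estimates experimental parameters, Sec. VI constructs the gates, and Sec. VII concludes.

## II. 3D ring lattice laser configuration

Consider atoms with a scalar light shift in four blue-detuned beams of equal frequency, with wave vectors

$$
\mathbf k_0=-k\hat z,\qquad \mathbf k_j=k(\mathbf n_j\sin\alpha+\hat z\cos\alpha),\quad j=1,2,3 .
$$

Here $0<\alpha<\pi/2$, $\mathbf n_1=\hat x$ and $\mathbf n_{2,3}=-\tfrac12\hat x\pm\tfrac{\sqrt3}{2}\hat y$.

These beams cannot share one polarization, so generic choices would spoil the dark loops of the scalar problem. However, $\mathbf k_2$ and $\mathbf k_3$ have the same projection on the $xz$ plane. Let $\mathbf e_2\perp\mathbf e_3$ be the unit vectors of that plane at $\pm45^\circ$ from this projection, and take the field amplitudes

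$$
\mathbf E_0=-a\hat y,\qquad \mathbf E_1=\hat y,\qquad 
\mathbf E_j=\hat y-\frac{\mathbf k_j\cdot\hat y}{\mathbf k_j\cdot\mathbf e_j}\,\mathbf e_j\quad(j=2,3).
\tag{1}
$$

Each beam is transverse and linearly polarized. Only beam 2 has a component along $\mathbf e_2$, and only beam 3 has one along $\mathbf e_3$. These components therefore add only the constant $12\sin^2\alpha/(4-3\sin^2\alpha)$ to the intensity.

We measure lengths in units of $1/q$, with $q=k\sin\alpha$, and energies in units of $E_q=\hbar^2q^2/2M$. We set $\hbar=1$ and write $\mathbf r=(\boldsymbol\rho,z)$. Dropping the constant, the Hamiltonian is $H=-\nabla^2+V$ with

$$
V=U\,\bigl|A(\boldsymbol\rho)e^{i\kappa z}-a\bigr|^2,\qquad 
A=\sum_{j=1}^3e^{i\mathbf n_j\cdot\boldsymbol\rho},\qquad \kappa=\cot\frac\alpha2 .
\tag{2}
$$

No paraxial approximation has been made. The potential is invariant under rotation by $2\pi/3$ about $Oz$, the mirror $y\to-y$, and inversion.

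We now place Eq. (2) among all potentials of the form

$$
V=\sum_{j,l}G_{jl}\,\bar u_ju_l,\qquad u_j=e^{i\theta_j},\qquad\theta_j=\mathbf k_j\cdot\mathbf r+\varphi_j,
\tag{3}
$$

with $G$ Hermitian. This covers scalar light shifts for any number of plane waves, with any polarizations, frequencies and signs of detuning. Two beams are *linked* if $G_{jl}\ne0$. We merge linked beams of equal wave vector and discard beams linked to no other.

The lattice is *phase-stable* if every change of the $\varphi_j$, taken as independent, translates $V$. A *ring well* is a compact connected component, with more than one point, of the set of absolute minima.

**Theorem 1.** *The potential (3) is phase-stable and has a ring well if and only if there are exactly four beams, the vectors $\mathbf k_j-\mathbf k_0$ are linearly independent, and*

$$
V=V_0+\Bigl|\sum_{j=0}^3c_ju_j\Bigr|^2,
\tag{4}
$$

*where the moduli of the $c_j$, sorted as $b_1\le b_2\le b_3\le b_4$, satisfy*

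$$
b_2+b_3-b_1<b_4<b_1+b_2+b_3 .
\tag{5}
$$

*The minima then form one smooth closed curve per unit cell.*

*Step 1: number of beams.* Translations preserve the modulus of every Fourier coefficient of $V$. Each coefficient is a trigonometric polynomial in the $\varphi_j$, and such a polynomial has constant modulus only if it is a single term. Hence no two ordered linked pairs have the same $\mathbf k_l-\mathbf k_j$. Phase stability then requires, for all phases, a displacement $\mathbf d$ with $(\mathbf k_l-\mathbf k_j)\cdot\mathbf d\equiv\varphi_l-\varphi_j\pmod{2\pi}$ on every link.

Choose a spanning forest of the graph of links, with $p$ edges. The $p$ phase differences on its edges are arbitrary, so the corresponding vectors $\mathbf k_l-\mathbf k_j$ are linearly independent. Thus $p\le3$. If $p<3$, then $V$ is constant along some direction and has no ring well. If $p=3$, the beams form connected groups of sizes $(2,2,2)$, $(3,2)$ or $(4)$, and each group depends on its own linear coordinates.

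A group of two gives a cosine, which has isolated minima. A group of three with two links gives two independent cosines. With three links, minimizing over $\theta_0$ shows that the minima satisfy

$$
\bigl[2\,\mathrm{Re}(G_{12}\bar u_1u_2)+\text{const}\bigr]^2=4\,|G_{01}u_1+G_{02}u_2|^2 .
$$

Only the left side contains a second harmonic of $\theta_2-\theta_1$, so this angle takes finitely many values. The same holds for the other differences, and the minima are again isolated. Only a single group of four remains. Conversely, four beams with independent $\mathbf k_j-\mathbf k_0$ are phase-stable, since three linear equations determine $\mathbf d$.

*Step 2: form of the potential.* Let $\Gamma$ be a ring well, and write

$$
V-V_{\min}=B+\bar u_0\ell+u_0\bar\ell,\qquad \ell=\sum_{j=1}^3G_{0j}u_j ,
$$

where $B$ is a real combination of $1$ and the ratios $u_l/u_j$ with $j,l\ge1$. Minimizing over $u_0$ gives $B\ge2|\ell|$. Therefore

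$$
P=B^2-4\ell\bar\ell\ge0
$$

on the plane of the two relative angles of $u_1,u_2,u_3$. Where $\ell\neq0$, the zeros of $P$ correspond to the minima of $V$ through $u_0=-\ell/|\ell|$.

The function $\ell$ cannot vanish on $\Gamma$, since $\Gamma$ would then contain a whole line along $\theta_0$. So $\Gamma$ projects onto an infinite compact set $\Gamma'$ of zeros of $P$, near which paths of zeros lift to paths of minima. It follows that **no unbounded path of zeros of $P$ meets $\Gamma'$**. In particular, $P\not\equiv0$.

Regard $P$ as a Laurent polynomial in two ratios of the $u_j$, with $\bar u_j=1/u_j$. Because $P\ge0$, both $P$ and its gradient vanish on $\Gamma'$. A plane algebraic curve without repeated factors has finitely many singular points. Hence $P$ is divisible by $Q^2$ for some irreducible $Q$ that vanishes at infinitely many points of $\Gamma'$.

Let $s_j$ denote the difference between the largest and smallest exponents of $u_j$ in a Laurent polynomial. It is additive under multiplication. The exponents in $P$ lie in $[-2,2]$, so $s_j(Q)\le2$.

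Suppose $s_j(Q)\le1$ for some $j$. Up to a monomial, $Q=Q_0(t)+Q_1(t)\,u_j/u_m$, where $t=u_l/u_m$ is the ratio of the other two variables.

- If $Q_1\equiv0$, the zeros of $Q$ are straight lines.
- Otherwise $Q_0$ and $Q_1$ have no common zero, by irreducibility. Then $|Q_0|=|Q_1|$ at infinitely many points of the unit circle, and hence on all of it. The zeros of $Q$ form the graph $u_j/u_m=-Q_0/Q_1$ over the whole circle, which is unbounded in the plane of angles.

Both cases are excluded, so $s_j(Q)=2$ for all $j$. The exponents in $P$ then run exactly from $-2$ to $2$, and $P/Q^2$ is a monomial with even exponents. Thus $P=S^2$, where $S$ is real for real angles and $s_j(S)=2$. This gives

$$
(B-S)(B+S)=4\ell\bar\ell .
\tag{6}
$$

A real Laurent polynomial has exponents symmetric about zero, so its $s_j$ are even. If some $G_{0j}$ vanished, neither factor on the left could contain $u_j$, contradicting $s_j(S)=2$. So $\ell$ has three terms, and $\ell$ and $\bar\ell$ are irreducible with $s_j=1$.

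By unique factorization and the evenness of $s_j$, one factor on the left of Eq. (6) contains both $\ell$ and $\bar\ell$. The other is a real monomial, that is, a constant $c$. Hence $B=c/2+2|\ell|^2/c$, and $c>0$ because $B\ge0$. We obtain

$$
V-V_{\min}=\frac2c\,\Bigl|\ell+\frac c2u_0\Bigr|^2,
$$

which is Eq. (4).

*Step 3: amplitudes.* This step is Grashof's criterion for four-bar linkages, and it reproduces the inequality of Ref. [10]. If $b_4\ge b_1+b_2+b_3$, the minima of Eq. (4) are isolated. Otherwise they are the closed quadrilaterals with sides $b_j$. The diagonal $D$ separating sides 1, 2 from sides 3, 4 must lie in both intervals $[b_2-b_1,b_1+b_2]$ and $[b_4-b_3,b_3+b_4]$.

If $b_4\le b_2+b_3-b_1$, the first interval lies inside the second. From any configuration, the angle between sides 1 and 2 can then turn indefinitely, or one reaches $D=0$ and the two pairs of sides rotate freely. No component is bounded.

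If Eq. (5) holds, $b_4+b_j$ exceeds the sum of the other two sides for each $j\le3$. No side can then point in the same direction as side 4. The minima therefore lie inside the open cubes in which all three angles from side 4 are in $(0,2\pi)$, and these cubes are unit cells.

In each cube $D$ ranges over $[b_4-b_3,b_1+b_2]$. Every interior value gives four configurations, one for each orientation of the two triangles. One triangle flattens at the lower end and the other at the upper end, which joins the four arcs into one closed curve. A singular point would need all sides collinear, hence $b_4=b_1+b_2+b_3$, which is excluded. ∎

Step 1 also shows that a phase-stable lattice in a plane has only points or lines as minima. The third dimension is therefore necessary.

For the potential (2), condition (5) reads $1<a<3$. Since the condition is open, the rings survive any small imbalance of the four intensities. They project onto the contours $|A|=a$ and shrink to points as $a\to3$. At $a=\sqrt3$ the projection is the ring of the balanced lattice of Ref. [5], with wave number $k_L=\sqrt3\,q$.

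## III. Independent lattice cells regime

Increasing the depth suppresses tunneling, but at fixed radius it also makes the rings less round. The balanced lattice of Ref. [5] illustrates this. Its potential is $U_0f^2$, with $f=\cos y+2\cos(y/2)\cos(\sqrt3x/2)$ in units of $1/k_L$. On the ring, $|\nabla f|=3/2$ on the $x$ axis and $(3\sqrt3/2)^{1/2}\simeq1.61$ on the $y$ axis. The transverse zero-point energy is $\sqrt{U_0E_R}\,|\nabla f|$, where $E_R$ is the recoil energy. Its modulation thus grows without bound with $U_0$, while the rotational energy scale stays fixed.

An adjustable radius removes this conflict. Fix $\alpha$ and $g>0$, and set

$$
a=3-\tfrac34\varepsilon^2,\qquad U=\tfrac{16}{9}\,g\,\varepsilon^{-6}.
\tag{7}
$$

Near the origin $A=3-\tfrac34\rho^2-\tfrac i8\rho^3\cos3\theta+O(\rho^4)$, where $\theta$ is the polar angle. Writing $A=Re^{i\chi}$ and $\zeta=\kappa z+\chi$, we have

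$$
V=U\bigl[(R-a)^2+2aR(1-\cos\zeta)\bigr],\qquad R=3-\tfrac34\rho^2+O(\rho^4),\qquad |\nabla\chi|=O(\rho^2).
$$

Define the cell $\mathcal D=\{\rho<\delta,\ |\zeta|<\delta\}$, with $\delta$ small and fixed. Let $\lambda_n$ be the eigenvalues of $H$ in $\mathcal D$ with Dirichlet conditions. Let $e_n$ be those of the circular Mexican hat

$$
h=-\nabla_{\mathbf x}^2+g(x^2-1)^2,\qquad \mathbf x=\boldsymbol\rho/\varepsilon\in\mathbb R^2,\quad x=|\mathbf x|.
\tag{8}
$$

Below, $c$ and $C$ denote positive constants independent of $\varepsilon$.

**Theorem 2.** *For each $n$, as $\varepsilon\to0$:*

1. *$\varepsilon^2(\lambda_n-\tau)\to e_n$, where $\tau=O(\varepsilon^{-3})$ does not depend on $n$. The rescaled eigenspaces converge to those of $h$, multiplied by a fixed axial mode, and $\langle x^4\rangle$ stays bounded.*
2. *The whole $n$th Bloch band of the infinite lattice lies within $e^{-c/\varepsilon^3}$ of $\lambda_n$.*

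The proof uses standard semiclassical tools [11].

*Proof of part 1.* The change of variable $z\to\zeta$ has constant Jacobian. It turns the kinetic energy density into $|\nabla_\rho\psi+\nabla\chi\,\partial_\zeta\psi|^2+\kappa^2|\partial_\zeta\psi|^2$. The terms containing $\nabla\chi$ are bounded by $C\rho^2(|\nabla_\rho\psi|^2+|\partial_\zeta\psi|^2)$. The energy $\mathcal E[\psi]$ therefore lies between

$$
\mathcal E_\pm=\int(1\pm C\rho^2)\Bigl[|\nabla_\rho\psi|^2+\kappa^2|\partial_\zeta\psi|^2+6aU(1-\cos\zeta)|\psi|^2\Bigr]+U(R-a)^2|\psi|^2 .
$$

Both forms are block diagonal in the eigenbasis of $-\kappa^2\partial_\zeta^2+6aU(1-\cos\zeta)$ on $|\zeta|<\delta$. By the harmonic approximation, this operator has lowest eigenvalue $\tau=\kappa\sqrt{3aU}\,[1+o(1)]$ and next eigenvalue $3\tau[1+o(1)]$. Its ground state is the axial mode of the theorem.

Choose $C\delta^2\le1/4$. In every excited block, $\varepsilon^2(\mathcal E_--\tau)$ is then at least $c/\varepsilon+\varepsilon^2U(R-a)^2$ as a quadratic form. In the lowest block,

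$$
\varepsilon^2(\mathcal E_\pm-\tau)=\int(1\pm C\varepsilon^2x^2)|\nabla_{\mathbf x}\psi|^2+\Bigl\{g\bigl[1-x^2+O(\varepsilon^2x^4)\bigr]^2\pm C\varepsilon^4\tau x^2\Bigr\}|\psi|^2 .
$$

Since $\varepsilon^4\tau=O(\varepsilon)$, these coefficients converge to those of $h$ uniformly on bounded sets. For small $\delta$, both the term in braces and $\varepsilon^2U(R-a)^2$ exceed $cx^4-C$ throughout the cell.

Smooth compactly supported trial functions in the lowest block give $\limsup\varepsilon^2(\lambda_n-\tau)\le e_n$.

For the reverse bound, take normalized functions of bounded rescaled energy. Their weight in the excited blocks is $O(\varepsilon)$, their $\langle x^4\rangle$ is bounded, and their lowest component is bounded in $H^1$. A subsequence therefore converges in $L^2$. By lower semicontinuity, the energy of the limit under $h$ is at most the lower limit of the rescaled energies.

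Apply this to all combinations of the first $n$ eigenfunctions. The min–max principle gives $\liminf\varepsilon^2(\lambda_n-\tau)\ge e_n$, and it identifies the limits as eigenfunctions of $h$.

*Proof of part 2.* At $a=3$, $V$ vanishes only at the lattice sites. By continuity, $V\ge cU$ outside the half-size cells when $\varepsilon$ is small. Let $\Phi$ be $\sqrt{cU/2}$ times the distance to these half-size cells. A Dirichlet or Bloch solution of $(H-E)\psi=f$ satisfies Agmon's identity

$$
\int|\nabla(e^\Phi\psi)|^2+(V-E-|\nabla\Phi|^2)\,e^{2\Phi}|\psi|^2=\mathrm{Re}\int e^{2\Phi}\bar\psi f .
\tag{9}
$$

For $E=O(\sqrt U)$, the factor in parentheses exceeds $cU/4$ wherever $\Phi>0$. Taking $f=0$, we find that eigenfunctions and their gradients have norm $O(e^{-c\sqrt U})$ outside the cells of three-quarter size.

Dirichlet functions are trial functions at every quasimomentum, so the $n$th band lies below $\lambda_n$. Conversely, cutting off the first $n$ Bloch functions inside $\mathcal D$ changes their overlaps and energies by $O(e^{-c\sqrt U})$. So $\lambda_n$ exceeds the band by at most this amount. Finally, $\sqrt U\propto\varepsilon^{-3}$. ∎

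The level spacings thus grow as $\varepsilon^{-2}$, the band widths vanish exponentially, and the ring becomes exactly circular.

## IV. Local qubit system

Let $e^{(m)}$ be the lowest eigenvalue of $h$ with angular momentum $m$. It increases with $|m|$. For large $g$, the harmonic approximation about $x=1$ gives $e^{(0)}\simeq2\sqrt g$. It also places all radial excitations at least $4\sqrt g\,[1-o(1)]$ higher.

Jensen's inequality and $g\langle(x^2-1)^2\rangle_m\le e^{(m)}$ give

$$
e^{(m)}-e^{(0)}\ge m^2\langle x^{-2}\rangle_m\ge\frac{m^2}{1+\sqrt{e^{(m)}/g}} ,
$$

so $e^{(m)}-e^{(0)}\ge m^2[1-o(1)]$. For an upper bound, multiply the ground state $f_0$ by $F=\min(1,2x)e^{i\theta}$. This raises the energy by $\int|\nabla F|^2f_0^2\big/\!\int|F|^2f_0^2$, which tends to 1 because $f_0^2$ concentrates at $x=1$. Hence $e^{(1)}-e^{(0)}\to1$, while $e^{(2)}-e^{(0)}\ge4-o(1)$.

From now on we fix $g$ large and take $\varepsilon$ small. By Theorem 2, the cell has a ground state $|0\rangle$ followed by two states $|\pm\rangle$ that converge to $m=\pm1$. These two are odd under inversion and have conjugate eigenvalues under the threefold rotation. Complex conjugation exchanges them, so they are exactly degenerate. The spectrum is

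$$
E_0,\qquad E_1=E_0+\omega\ \ \text{(twice)},\qquad\text{all other levels above }E_0+3\omega ,
\tag{10}
$$

with $\omega\simeq\varepsilon^{-2}$. We encode the qubit in $|\pm\rangle$, choosing phases so that both conjugation and the mirror exchange them. Small changes of the overall intensity or of $a$ preserve the symmetry and cannot split the doublet.

Modulating the laser phases moves the lattice rigidly along any chosen path $\mathbf s(t)$. In the moving frame, the Hamiltonian is exactly $H+\tfrac12\ddot{\mathbf s}\cdot\mathbf r$. Shaking has been used in this way to address orbital states of ordinary lattices [12].

Circular shaking reproduces the flux qubit of Ref. [5] without additional beams. For the Hamiltonian (8), a force $F_0$ rotating at frequency $\Omega$ gives, in the co-rotating frame,

$$
h-\Omega L_z+F_0x_1=\bigl(\mathbf p-\tfrac\Omega2\hat z\times\mathbf x\bigr)^2+g(x^2-1)^2-\tfrac14\Omega^2x^2+F_0x_1 .
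$$

The levels $m=0$ and $m=1$ cross at $\Omega\simeq1$, where the flux $\pi\Omega$ through the ring is half a quantum. The tilt $F_0$ opens the avoided crossing.

For gates we need an error bound, which the following form of first-order averaging provides. From here on, the constants in $O(\cdot)$ may grow as a power of $1/\varepsilon$.

**Lemma.** *Let $H_0$ be the Hamiltonian of one or two cells, and let $\Pi=\sum_E\Pi_E$ project on finitely many of its lowest-lying eigenspaces. During a time $O(T)$, add a real potential $v=\sum_\nu v_\nu(t)e^{-i\nu t}$, with finitely many frequencies $|\nu|\le\omega$, $\|v_\nu\|=O(1/T)$ and $\|\dot v_\nu\|=O(1/T^2)$. Assume that for each retained $E$ and each $\nu$, no eigenvalue lies closer than $\omega$ to $E+\nu$, except possibly a retained one equal to $E+\nu$. Then, in the infinite lattice and in the interaction picture, the retained states evolve under $\sum\Pi_{E+\nu}v_\nu\Pi_E$, up to an error $O(1/T+Te^{-c/\varepsilon^3})$.*

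*Proof.* Let $\xi_E(t)$ be the components of the solution of the averaged equation. Let $\mathcal R_\mu$ be the inverse of $H_0-\mu$ on the complement of its kernel, so that $\|\mathcal R_{E+\nu}\|\le1/\omega$. Put

$$
\psi=\sum_Ee^{-iEt}\xi_E+\psi_1,\qquad 
\psi_1=-\sum_{E,\nu}e^{-i(E+\nu)t}\,\mathcal R_{E+\nu}v_\nu\xi_E=O(1/T).
$$

The terms of order $1/T$ in the Schrödinger equation cancel, leaving

$$
(i\partial_t-H_0-v)\psi=i\sum_{E,\nu}e^{-i(E+\nu)t}\,\mathcal R_{E+\nu}\bigl(-\partial_t\bigr)(v_\nu\xi_E)-v\psi_1=O(T^{-2}).
$$

Apply Eq. (9) to the eigenfunctions, and then to $\psi_1$, whose source is exponentially localized. For two atoms use the weight $\Phi(\mathbf r)+\Phi(\mathbf r')$. Both parts of $\psi$ are exponentially small near the cell boundary. Cutting $\psi$ off there gives a function on the infinite lattice, with an additional residual $O(e^{-c/\varepsilon^3})$. Since the exact evolution is unitary, the error is bounded by the time integral of the residual plus the endpoint corrections. ∎

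Now shake the lattice along

$$
\mathbf s(t)=-2\omega^{-2}f(t)\,\mathrm{Re}(\mathbf e\,e^{-i\omega t}),
$$

where $\mathbf e$ is a complex unit vector in the $xy$ plane and $f=O(1/T)$ is a smooth pulse of duration $T$. The resulting potential is $f\,\mathrm{Re}(\mathbf e\cdot\mathbf r\,e^{-i\omega t})$, up to terms with time integral $O(1/T)$. By Eq. (10), the Lemma applies to the span of $|0\rangle$ and $|\pm\rangle$.

The threefold symmetry leaves one independent dipole element, $d=\langle+|\rho e^{i\theta}|0\rangle$, which is real. The ratio $d/\varepsilon$ has a nonzero limit, because the radial ground states of $h$ for $m=0$ and $m=1$ are positive. The averaged Hamiltonian is

$$
\frac{f\,d}{2\sqrt2}\bigl(|b\rangle\langle0|+|0\rangle\langle b|\bigr),\qquad 
|b\rangle=\frac{(e_x-ie_y)|+\rangle+(e_x+ie_y)|-\rangle}{\sqrt2}.
\tag{11}
$$

Any qubit state can be chosen as $|b\rangle$, and one $\pi$ pulse prepares it from $|0\rangle$. Two $\pi$ pulses with polarizations $\mathbf e$ and $e^{i\beta}\mathbf e$ multiply $|b\rangle$ by $-e^{i\beta}$ and leave the orthogonal qubit state unchanged. This is the holonomic gate of Ref. [13]. It yields every single-qubit rotation, applied to all rings of the lattice at once.

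## V. Feasibility

The following numbers are leading-order estimates. Take $^{87}$Rb in an $m_F=0$ state with a bias field, the wavelength $768$ nm of Ref. [5], and $\alpha=30^\circ$. Then $1/q\simeq0.24\ \mu$m, $\kappa\simeq3.7$, and $E_q=E_R/4$ corresponds to $0.97$ kHz.

Choose $a=2.25$ and $U=100E_q$, that is, $\varepsilon=1$ and $g\simeq56$. The light shift of beam 1 alone is $25E_R$, equal to that of each traveling wave in the example of Ref. [5]. The ring radius is about $0.25\ \mu$m, and the frequency $\omega/2\pi$ is about $0.9$ kHz. The radial and axial level spacings are about $26$ kHz and $160$ kHz. Photon scattering, including that from the constant background, is of order one event per second.

The unit cell has volume $(2\pi/q)^3/(\tfrac{3\sqrt3}2\kappa)\simeq0.37\ \mu\mathrm m^3$. A cube of side $50\ \mu$m therefore contains about $3\times10^5$ rings. Atoms can be loaded at $a>3$, where the wells are points, and the rings opened by lowering the intensity of beam 0.

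Slow phase drifts cause only a translation. Polarization errors, or an imbalance among the three inclined beams, break the threefold symmetry and split the doublet. They must be small compared with the gate rates.

## VI. Quantum gates and read-out

To select and couple qubits we use a movable messenger atom, as proposed for spin qubits in Refs. [14]. The register consists of $n$ atoms in a compact block of cells, one atom per ring. The messenger sits in a second lattice of the form (2), with its own four phases.

We make two modeling assumptions.

- Each lattice acts only on its own atoms, and both have the same parameters and orientation.
- The messenger and a register atom interact through $W=wW_0(|\mathbf r-\mathbf r'|/\varepsilon)$. Here $W_0\not\equiv0$ is smooth, has compact support, and has a nonnegative Fourier transform. Its range may be arbitrarily short. The constant $w$ can be chosen small, and interactions within the register are also short-ranged.

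**Theorem 3.** *In this model, any circuit of $L$ one- and two-qubit gates on the $n$ register qubits can be executed with error at most $\eta$ by varying only the laser phases. The time is polynomial in $nL/\eta$, and a depth $U=O(\log^2(nL/\eta))$ suffices.*

*Transport.* The rings lie in horizontal layers and vertical columns. Move the messenger between the layers and between the columns, taking a time $T$ at least as large as the path length. For small $\delta$ its cell stays out of range of all register cells. The inertial force has no matrix element within the doublet, by inversion symmetry. The Lemma shows that transport acts as the identity.

*Collision.* Bring the messenger along the axis of a chosen ring until the two rings coincide, hold it there, and withdraw it. Take $w=1/T$, with all stages lasting $O(T)$.

The four two-qubit states have energy $2E_0+2\omega$. By Eq. (10), every other two-atom level is at least $\omega$ away, so the Lemma applies with $\nu=0$. The ring shape is essential here: a harmonic well would have other levels at exactly this energy.

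Throughout the approach, the total angular momentum is conserved modulo 3. It equals $2,0,0,-2$ for $|{++}\rangle,|{+-}\rangle,|{-+}\rangle,|{--}\rangle$. The only off-diagonal element of $W$ therefore connects $|{+-}\rangle$ and $|{-+}\rangle$, and the mirror symmetry makes it real. The four diagonal elements are equal because $|\psi_+|^2=|\psi_-|^2$. Up to a multiple of the identity, the averaged Hamiltonian is

$$
\tfrac12J(t)\,(XX'+YY'),
\tag{12}
$$

where the Pauli matrices refer to the basis $|\pm\rangle$ and primes denote the messenger.

When the rings coincide, Theorem 2 gives

$$
\frac Jw\to\iint\overline{f_+(\mathbf x)^2}\;W_0(|\mathbf x-\mathbf x'|)\;f_+(\mathbf x')^2\,d^2x\,d^2x' ,
$$

where $f_+$ is the $m=1$ state of $h$. The planar Fourier transform of $W_0$ is nonnegative, analytic and not identically zero. The limit is therefore strictly positive. By choosing the hold time we obtain $\mathcal G(\vartheta)=e^{-i\vartheta(XX'+YY')/2}$ for any $\vartheta$ modulo $2\pi$. This includes the iSWAP gate.

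*Universality.* Shaking the second lattice rotates the messenger alone, and

$$
X'\mathcal G(\vartheta)X'\mathcal G(\vartheta)=e^{-i\vartheta XX'} .
$$

Conjugate this gate by a messenger rotation and by a global register rotation. The global rotation cancels on all other register atoms. We obtain $e^{-i\vartheta\sigma\sigma'}$ for any two Pauli matrices.

Conjugating $e^{-i\vartheta XX'}$ by $e^{-i\pi YX'/4}$ gives a $Z$ rotation of the chosen register qubit alone, and the other axes follow in the same way. Every two-qubit gate is a product of local rotations and exponentials of $XX'$, $YY'$ and $ZZ'$ [15]. So any gate between the messenger and one register qubit takes a bounded number of operations. Swapping a qubit onto the messenger and back extends this to any two register qubits.

*Error.* The approximate solutions in the Lemma are cut off inside their cells. On their products, interactions within the register vanish, and the disjoint supports make quantum statistics irrelevant. Errors add over atoms and operations, giving the total

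$$
C\,\varepsilon^{-N}\,nL\,\bigl(T^{-1}+Te^{-c/\varepsilon^3}\bigr)
$$

for a fixed exponent $N$. Take $T=K(nL/\eta)^2$ and $\varepsilon^{-3}=K'\log(nL/\eta)$, with $K$ and then $K'$ sufficiently large. The error is then below $\eta$, and Eq. (7) gives the stated depth. ∎

For read-out, a qubit can be swapped onto the messenger. A circularly polarized $\pi$ pulse then maps $|+\rangle$ to $|0\rangle$ and leaves $|-\rangle$ unchanged. It remains to distinguish the motional ground state from an excited state, and we do not model this detection step.

## VII. Conclusion

Four beams produce a 3D network of ring traps with adjustable radius, full confinement and no need for phase locking. Among potentials of the form (3), Eqs. (4) and (5) describe every phase-stable lattice of rings. The network has a limit of isolated circular rings, each carrying a symmetry-protected doublet of opposite currents. In that limit the laser phases supply both the synthetic flux and, with one messenger atom, a universal set of gates.

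Theorem 1 is exact. Theorems 2 and 3 are asymptotic, and we have not computed their constants or a gate fidelity for the parameters of Sec. V. Theorem 3 also assumes ideal species-selective lattices and neglects photon scattering and technical noise. Extending it to many atoms per ring remains open.
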